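# Storage of a random bit sequence in a perceptron

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the storage capacity of a perceptron which has to predict each element of a random periodic sequence from the $N$ preceding ones. So far this capacity has been known only from simulations. We prove that storage with positive stability has a sharp threshold $\alpha_c$. It is given by an extension of the formula of López, Schröder and Opper for correlated patterns, in which the correlation parameter is fixed by the error of linear prediction. For every symmetric subgaussian sequence we obtain $3/2<\alpha_c<2$, and bits have the smallest capacity. No replicas are used.

PACS numbers: 07.05.Mh, 05.20.-y, 02.50.-r

A perceptron with $N$ couplings stores $p=\alpha N$ patterns with random outputs up to $\alpha_c=2$ (Cover 1965, Gardner 1988). For patterns in general position, only correlations which involve the outputs can change this value. López, Schröder and Opper (1995) showed with the replica method that such correlations can lower it. For gaussian patterns which, after multiplication by their outputs, form large tuples of size $m$ with mutual overlap $c/m$, they found
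$$b=-c\,E(b+z)_+,\qquad \alpha_c^{-1}=\Pr(b+z>0).\tag{1}$$
Here $z$ is a standard gaussian variable and $x_+=\max(x,0)$.

Much more general correlations can now be handled. There are results for randomly oriented cones (Amelunxen et al 2014), rotationally invariant pattern matrices (Shinzato and Kabashima 2008), manifolds and multiplets (Chung et al 2018, Rotondo et al 2020, Wakhloo et al 2023), outputs of a noisy teacher (Candès and Sur 2020) and weakly dependent samples (Mallory et al 2025). These works use a random orientation, gaussian patterns or weak dependence.

The problem which motivated López et al is not covered by them. Its patterns are windows of one random bit sequence, and each output is the next bit. All $pN$ inputs and all outputs are then made of the same $O(N)$ bits. For a periodic sequence Schröder, Kinzel and Kanter (1996) measured $\alpha_c=1.70\pm0.02$ and reported that they could not carry out the replica average. To our knowledge there has been neither a formula for this capacity nor a proof that it differs from 2. In this letter we give both.

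Let $(s_t,\zeta_t)$, $t\in\mathbb Z/p\mathbb Z$, be independent copies of a pair $(s,\zeta)$ which has the same law as $(-s,-\zeta)$. The output is $s=\pm1$, and $\zeta$ is subgaussian with variance 1. We put $a=s\zeta$. Predicting the sign of the next element corresponds to $a=|\zeta|$, and for bits $a=1$. The patterns are the rows of $X_{tj}=\zeta_{t-j}$, $1\le j\le N$, and the optimal stability is
$$\kappa_{\max}=\max_{|J|\le1}\min_t\ s_t(XJ)_t .$$
We let $p\to\infty$ with $N/p\to\theta=1/\alpha\in(0,1)$.

The main idea is that the correlations enter through a single number, the error of the best linear prediction. Let $w_l$, $l\in\mathbb Z$, be independent exponential variables of mean 1, which represent the periodogram of $\zeta$. Let $U$ be the shift $w_l\to w_{l+1}$. For a complex polynomial $\Psi$ in finitely many $w_l$ put
$$\Pi\Psi=\sum_l\pi_l\,(U^l\Psi-E\Psi),\qquad \pi_l=\int_0^\theta e^{2\pi ilx}dx,\tag{2}$$
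and define
$$\rho=\inf_\Psi E\,w_0|1+\Pi\Psi|^2,\qquad 1+c(\alpha)=(\alpha-1)\frac{1-\rho}{\rho}.\tag{3}$$
These quantities do not depend on the law of $(s,\zeta)$. For $c>-1$ we extend (1) to
$$b=-c\,E\,a(ba+z)_+,\qquad \nu(c)=\Pr(ba+z>0),\tag{4}$$
with $z$ independent of $a$. Our result is the following.

*The function $\alpha\,\nu(c(\alpha))-1$ changes sign exactly once, at a point $\alpha_c$, and*
$$\begin{aligned}&\lim_{\kappa\downarrow0}\ \liminf_{p\to\infty}\ \Pr(\kappa_{\max}>\kappa)=1&&(\alpha<\alpha_c),\\ &\lim_{p\to\infty}\Pr(\kappa_{\max}>\kappa)=0\quad\text{for all }\kappa>0&&(\alpha>\alpha_c).\end{aligned}\tag{5}$$
*If $Ea\neq0$, then $3/2<\alpha_c<2$. The smallest value is attained for bits.*

Thus $\alpha_c$ is the capacity for storage without any error in the limit $\kappa\downarrow0$. Above $\alpha_c$ we do not exclude solutions whose stability vanishes as $p\to\infty$.

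Some special cases show how the formula works. For random outputs $Ea=0$, so that $b=0$ and $\alpha_c=2$. For independent gaussian patterns the prediction error would be $1-\theta$, which gives $c=0$. For bits (4) reduces to (1), so the sequence acts like a set of tuples with correlation $c(\alpha)$.

We begin with the properties of (4). For later use we include a parameter $\lambda\ge0$ and write
$$v=(\lambda+ba+z)_+,\qquad\mu=E\,av,\qquad\nu=\Pr(v>0),\qquad b=-c\mu .$$
The derivative of $b+c\mu$ with respect to $b$ is at least $\min(1,1+c)$. Hence $b$ is unique and continuously differentiable in $(c,\lambda)$. Since $Ezv=\nu$, we have
$$Ev^2+c\mu^2=\lambda Ev+\nu .\tag{6}$$
At $\lambda=0$, differentiation of (6) gives $d\nu/dc=-\mu^2$. Moreover $0<E(v-\mu a-\nu z)^2=\nu(1-\nu)-(1+c)\mu^2$. With $\ell(x)=\ln(x/(1-x))$, the slope of $\ell(\nu)$ as a function of $\ln(1+c)$ therefore lies in $(-1,0]$.

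Now $\ln(1+c(\alpha))=-\ell(\theta)-\ell(\rho)$. The operator $\Pi$ is the spectral projection of $U$ onto an arc which grows with $\theta$, so $\rho$ does not increase with $\theta$. It follows that $\ell(\nu)-\ell(\theta)$ is strictly decreasing in $\theta$, and there is at most one change of sign. Replacing $b$ by $-b$ in (4) also gives
$$\nu(c')=1-\nu(c)\quad\text{if}\quad(1+c)(1+c')=1.\tag{7}$$

To locate the change of sign we show that
$$1-\theta<\rho\le\Big(E\frac1{w_0+\alpha-1}\Big)^{-1}-(\alpha-1)<1,\tag{8}$$
where the first gap is locally uniform in $\theta$. For the upper bound take $\Psi=\psi(w_0)/\theta$ with $E\psi=1$. Since $\pi_0=\sum|\pi_l|^2=\theta$, the expectation in (3) equals $E(w_0+\alpha-1)\psi^2-(\alpha-1)$. Minimizing over $\psi$ gives the bound, which is below 1 by Jensen's inequality.

For the lower bound we use the transform $\hat x_k=p^{-1/2}\sum_te^{-2\pi ikt/p}x_t$. Let $P$ be the projection onto the coordinates $1,\dots,N$, written in the Fourier basis. Then $P\mathbf 1=0$ and $P_{k,k+l}\to\pi_l$ in $\ell^2$. At finite $p$ we also write $\theta$ for $P_{kk}=N/p$. Let $W={\rm diag}(w_1,\dots,w_p)$, let $G=PWP$ on the range of $P$, and put $K=PG^{-1}P$.

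The vector $A=\mathbf 1-KW\mathbf 1$ minimizes $p^{-1}\sum w_k|A_k|^2$ on $\mathbf 1+{\rm ran}\,P$. Call the expected minimum $\rho_p$. Inserting the trial functions of (3) shows that $\limsup\rho_p\le\rho$. We have $\sum A_k=p$ and $\sum w_k|A_k|^2=\sum w_kA_k$, as well as $\partial A_k/\partial w_k=-K_{kk}A_k$ and $\partial K_{kk}/\partial w_k=-K_{kk}^2$. The identity $E(w-1)f(w)=Ewf'(w)$ thus yields
$$1-\rho_p=E\,w_kK_{kk}A_k,\qquad EK_{kk}-\theta=E\,w_kK_{kk}^2 .$$
By the Cauchy–Schwarz inequality,
$$(1-\rho_p)^2/\rho_p\le p^{-1}E\,{\rm tr}\,G^{-1}-\theta.\tag{9}$$

Independent hermitian matrices satisfy $E\,{\rm tr}\exp\sum H_k\le{\rm tr}\exp\sum\ln Ee^{H_k}$ (Tropp 2012, lemma 3.4). Here $G=\sum w_ku_ku_k^*$ with $|u_k|^2=\theta$ and $\sum u_ku_k^*=1$, so that
$$N^{-1}E\,{\rm tr}\,e^{-\tau G}\le(1+\theta\tau)^{-1/\theta}\qquad(\tau\ge0).\tag{10}$$
The right side is the Laplace transform of a gamma law with cumulants $(n-1)!\,\theta^{n-1}$.

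Expand $N^{-1}E\,{\rm tr}\,G^n$ in cumulants of the $w_k$. Every noncrossing partition contributes as it does for this gamma law, so the first three moments agree. In the fourth, the crossing pairing gives $\theta^{-1}\sum_l|P_{0l}|^4$ instead of $\theta^2$. In the limit this is smaller by at least $|\pi_1|^2(\theta^2-|\pi_1|^2)/\theta>0$. For $x\ge0$ the function $e^{-x}$ lies below its Taylor polynomial of degree 4. Hence (10) is strict, uniformly for large $p$, on an interval of small $\tau$. Integration over $\tau$ puts the right side of (9) below $\theta^2/(1-\theta)$ by a fixed amount, which proves (8).

By (8), $c(\alpha)<0$. If $Ea\ne0$, then $\mu\ne0$ at $c=0$, so $\nu(c)>1/2$ for all $c<0$. The uniform gap in (8) now gives $\alpha_c<2$.

For $-1<c<0$ we have $\nu(c)=\max_b[E(ba+z)_+^2+b^2/c]$. The function $E(x+z)_+^2$ is increasing, and for $x\ge0$ it is concave in $x^2$. By Jensen's inequality $\nu$ is largest, and $\alpha_c$ smallest, for $a=1$.

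At $\alpha=3/2$ the tabulated exponential integral gives $E(w_0+\frac12)^{-1}=0.9229\ldots$, and (8) implies $c>-0.65$. Since $0.65\,E(0.42+z)_+<0.419$, equation (1) gives $b<0.42$ and $\nu<0.663<2/3$. The upper bound in (8) is continuous, so $\alpha_c>3/2$.

It remains to prove (5). The constraints are local in time, whereas $X$ is almost local in frequency. We shall construct approximate solutions by alternating between the two, and afterwards remove their errors. The idea that a Fourier matrix acts like a random rotation goes back to Marinari et al (1994). Rigorous versions for other ensembles are due to Dudeja et al (2023), Wang et al (2024) and Gorini et al (2026). Here the matrix and the constraints depend on the same variables, and we need a separate argument.

We first describe the limit of $X$ in frequency space, in the spirit of Sen and Virág (2013). Let $\eta^i_l$ ($0\le i\le m$, $l\in\mathbb Z$) be independent standard complex gaussians, with $w_l=|\eta^0_l|^2$. Extend $U$ and $\Pi$ to their $L^2$ space. On functions of finite Wick order put $T=\eta_0^0\Pi$ and $T^\dagger=\Pi\bar\eta^0_0$. Let $Q$ project onto the closure of the range of $T$.

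On orders up to $n$, both operators have norm $O(\sqrt{n+1})$ and raise the order by at most one. All vectors of finite order are therefore analytic for $\begin{pmatrix}0&T^\dagger\\T&0\end{pmatrix}$. A symmetric operator with a dense set of analytic vectors is essentially self-adjoint (Nelson 1959), so the closure of $T^\dagger$ is $T^*$. For every $i$ and $\epsilon>0$ there are consequently polynomials $\Psi,\Phi$ in finitely many variables and their conjugates with
$$\|T\Psi-Q\eta^i_0\|_2<\epsilon,\qquad\|\Phi-(1-Q)\eta_0^i\|_2<\epsilon,\qquad\|T^\dagger\Phi\|_2<\epsilon.\tag{11}$$

Call a function *invariant* if the rotations $\eta_l\to e^{i\phi_l}\eta_l$ leave it unchanged, and *covariant* if they multiply it by $e^{i\phi_0}$. In both cases we also require that $\eta_l\to\bar\eta_{-l}$ conjugates it. The averages over these symmetries are intertwined by $T$ and $T^\dagger$. We may thus take $\Psi$ invariant and $\Phi$ covariant. Furthermore
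$$(\eta_0^i,Q\eta_0^{i'})=d_i\delta_{ii'},\qquad d_0=1-\rho,\qquad d_i=\theta\quad(i\ge1).\tag{12}$$

To see this, note that the functions of $\eta^0$ alone reduce $T$, which gives $d_0$ by (3). For $i\ge1$ the functions $(B\eta^i)_0$ also reduce $T$, where $B$ is a stationary random matrix depending on $\eta^0$. On them $T$ multiplies $B$ from the left by ${\rm diag}(\eta^0)\,(\pi_{l-k})$. The functional $EB_{00}$ is a trace, so $TT^\dagger$ and $T^\dagger T$ have the same moments in the state $\eta^i_0$. By analyticity they have the same spectral measure. Comparing the atoms at zero gives $\|(1-Q)\eta_0^i\|_2^2=\|(1-\Pi)\eta_0^i\|_2^2=1-\theta$.

We now return to finite $p$. Write $(s_t,\zeta_t)$ as an odd function of a standard gaussian $g_t$, and let $g'$ be an independent copy of $g$. A *field* is a sequence of random vectors $x\in\mathbb R^p$ which are functions of $(g,g')$, commute with the shifts of the ring, and have finite norm
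$$\|x\|=\limsup_p\,(Ex_0^4)^{1/4}.$$
We identify fields at distance zero. The resulting space is complete by a diagonal argument. Let $V$ be the closure of the fields $XJ$ with $E|J|^2$ bounded. Let $V'$ consist of the limits of fields $u^n$ for which $\limsup_pp^{-2}E|X^Tu^n|^2\to0$. Then $Ex_0u_0\to0$ for $x\in V$ and $u\in V'$.

We shall use the diagram formula for products of Wick polynomials. We also use hypercontractivity, by which all finite moments of gaussian polynomials of bounded degree are comparable (Janson 1997).

Consider a tensor $f=(f_\sigma)$ with one site leg $\sigma$ and a fixed positive number of noise legs. Let $I(f_\sigma)$ be the Wick polynomial in $(g,g')$ with coefficients $f_\sigma$. A *flattening* is a matrix obtained by dividing the legs of a tensor into two nonempty groups. We call $f$ *tame* if its flattenings have bounded operator norms. This does not depend on whether $\sigma$ is time or frequency, and it bounds the variances of all $I(f_\sigma)$. We call a tame $f$ *normal* in one of the two bases if the flattenings of its slices $f_\sigma$ in that basis tend to zero uniformly. With one noise leg this condition is empty. Two facts are needed.

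**(A)** *If $f^1,\dots,f^n$ are tame and $n\ge2$, then $f_\sigma=f^1_\sigma\otimes\dots\otimes f^n_\sigma$ is tame. All flattenings of $\sum u_\sigma f_\sigma$ are $O(\max|u_\sigma|)$. In particular $f$ is normal in the other basis.*

Divide the noise legs into rows and columns, so that $f^i_\sigma$ becomes a bounded matrix $B^i_\sigma$. If factor $i$ has a row leg, then $\sum_\sigma B_\sigma^iB_\sigma^{i*}$ is bounded. If it has a column leg, then $\sum_\sigma B_\sigma^{i*}B_\sigma^i$ is bounded. For tameness put $\sigma$ among the columns and apply the first bound to a factor with a row leg. For the second claim there are two different factors of which one has a row leg and the other a column leg. Then $\sum u_\sigma\bigotimes_iB_\sigma^i$ is the product of a bounded block row, a block diagonal matrix of norm $O(\max|u_\sigma|)$ and a bounded block column. The last claim is the case $|u_\sigma|=p^{-1/2}$.

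**(B)** *For slices of normal tensors, the joint moments of the $I(f_\sigma)$ are gaussian up to $o(1)$, uniformly in the sites. Their Wick products, formed with their covariances, equal $I$ of the tensor products up to $o(1)$ in mean square.*

Indeed, a contraction of two slices which does not exhaust both has norm $o(1)$. Further contractions cost bounded factors by the Cauchy–Schwarz inequality. In the diagram formula only pairings of whole slices survive, and these give Wick's rules.

A field is called normal if it is a finite sum of terms $I(f)$ with normal $f$. Let $\mathcal N$ be the closure of the fields which are normal in time. By (B),
$$\|x\|^4=3\limsup_p\,(Ex_0^2)^2\qquad(x\in\mathcal N).\tag{13}$$
A finite family is *white* with covariance $\Sigma$ if $\sum_t|Ex^i_tx^{i'}_0-\Sigma_{ii'}\delta_{t0}|^2\to0$. Equivalently, $E\hat x_k^i\overline{\hat x_k^{i'}}\to\Sigma_{ii'}$ in mean square over $k$. A *gaussian family* is a limit of white families which are normal in time and uncorrelated with $g$. The central step is the following.

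**(C)** *Let $Z$ be a gaussian family, and let $z$ be a gaussian vector with the same covariance, independent of $(s,\zeta)$. Put $\varphi_0=\zeta$. Let $\varphi_1,\dots,\varphi_m$ be odd functions of $(s,\zeta,z)$, Lipschitz in $(\zeta,z)$ and orthogonal to $\zeta$ and $z$. Put $y_t^i=\varphi_i(s_t,\zeta_t,Z_t)$. Then there are unique $Y^i\in\mathcal N$ with*
$$d_iy^i+Y^i\in V,\qquad(1-d_i)y^i-Y^i\in V'.\tag{14}$$
*Together with $g'$ they form a gaussian family. They are uncorrelated with $g'$ and have covariance $d_i(1-d_i)E\varphi_i\varphi_{i'}$.*

Uniqueness follows from (13) and the orthogonality of $V$ and $V'$. For existence we may assume by linearity that the $\varphi_i$ are orthonormal.

Approximate the $\varphi_i$ in $L^4$ by odd polynomials in $(g,z)$, using $g$ alone for $\varphi_0$. Insert a sufficiently good white approximant of $Z$ and expand in Wick products. The terms linear in $Z$ are small by orthogonality, and we drop them. By (A) and (B) we obtain a family $x$, arbitrarily close to $y$, which is normal in frequency.

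This family is white. The multiples of $g$ are white and orthogonal to the product terms. For two product terms, $\sum_tu_tE\,I(f_0)I(f'_t)$ is a finite sum of contractions of $f_0$ with $\sum u_tf_t'$. Since $f_0$ has a flattening of rank one, (A) bounds this by $C\max|u_t|$. The covariances are thus bounded in $\ell^1$. By (B) they converge uniformly to a multiple of $\delta_{t0}$, hence also in $\ell^2$. All this remains true if another odd polynomial in $g_t$ is appended to $x$.

For a polynomial $\Phi$ in the $\eta_l^i$ and their conjugates, let $\Phi[x]$ be the vector whose $k$th Fourier coefficient results from the substitution $\eta^i_l\to\hat x^i_{k+l}$. By shift invariance, frequencies $k'\ne\pm k$ are uncorrelated. Whiteness and (B) then show that, for all but $o(p)$ values of $k$, the substituted variables have asymptotically the moments of complex gaussians. These are independent for different $l$ and have the covariance of $x$. For the remaining $k$ the moments are bounded. Wick expansion and (A) have two consequences.

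First, if $\Phi$ is covariant, then $\Phi[x]$ is a field. It is a linear combination of the $x^i$ plus a part $\Phi^\circ[x]$ of higher Wick order which is normal in time. Such parts are jointly white, with the covariances of the nonlinear parts of the polynomials.

Second, if $\Psi$ is invariant, then $\Psi[x]$ is real and unchanged by shifts of $(g,g')$. Up to $o(p)$ in mean square it consists of a vector supported at $j=0$ and of tame terms, whose coordinates have bounded variance. We may therefore replace its restriction to $1\le j\le N$ by multiplication with $\chi(j/p)$. Here $\chi$ is a real trigonometric polynomial with $\chi(0)=0$ and $|\chi|\le2$, and the mean square cost is $O(p\int|\chi-1_{[0,\theta]}|^2)+o(p)$. This multiplication acts on $\Psi$ as a finite combination of shifts which approximates $\Pi\Psi$.

Now fix $i$, choose $\Psi,\Phi$ as in (11), and then take $x$ sufficiently close to $y$. Put $Y_\epsilon=-\Phi^\circ[x]$. On the span of the $y^i$ the second and fourth moments define equivalent norms, so (12) gives
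$$\Phi[x]=(1-d_i)y^i-Y_\epsilon+O(\epsilon).\tag{15}$$
The vector $p^{-1/2}X^T\Phi[x]$ is the restriction to $1\le j\le N$ of the vector with Fourier coefficients $\overline{\hat\zeta_k}\,\widehat{\Phi[x]}_k$. Since $E|\hat\zeta_k-\hat x^0_k|^4\le3\|\zeta-x^0\|^4$, Hölder's inequality lets us replace $\zeta$ by $x^0$. The second consequence, applied to $\bar\eta_0^0\Phi$, and (11) give
$$\limsup_p\,p^{-2}E|X^T\Phi[x]|^2=O(\epsilon^2).\tag{16}$$

For the other half of (14) we need a bound on convolutions. Let the $J_j$ be shift invariant polynomials of degree at most $D$ in $(g,g')$, and let $\omega_t=\omega(g_t)$ be centred. Then
$$\Big\|\sum_jJ_j\omega_{-j}\Big\|_{L^4}\le C_D\|\omega\|_{L^8}(E|J|^2)^{1/2}.\tag{17}$$
To prove it, let $J_j'$ be the average of $J_j$ over the variables at site $-j$. A Hermite monomial involves at most $D$ sites, so shift invariance gives $E(J_j-J_j')^2\le DEJ_j^2/p$. The contribution of the $J_j-J_j'$ obeys (17) by the triangle inequality, Hölder's inequality and hypercontractivity. The sum $\sum J_j'\omega_{-j}$ is a multilinear form in centred variables at distinct sites, and the squares of its coefficients sum to at most $E|J|^2$. It obeys (17) by induction on the degree, using the bound $\|\sum\Delta_t\|_4^2\le C\sum\|\Delta_t\|_4^2$ for martingale differences.

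Take $J_j=p^{-1/2}\Psi[x]_j$ for $1\le j\le N$, so that $E|J|^2$ is bounded. With $x$ fixed, (17) allows us to replace the restriction by $\chi$, and $\zeta$ by an odd polynomial $\zeta'$ in $g_t$, at arbitrarily small cost. Then $XJ-x^i+\Phi[x]$ becomes a covariant polynomial in the family $(\zeta',x)$. Its gaussian $L^2$ norm is $O(\epsilon)$ by (11), so its nonlinear part is $O(\epsilon)$ by (13). The coefficients of its linear part are bounded in terms of $\Psi$ and $\Phi$. That part is therefore close to the span of the $y^i$ and is also $O(\epsilon)$. Hence
$$XJ=u^\epsilon+O(\epsilon),\qquad u^\epsilon=d_iy^i+Y_\epsilon.\tag{18}$$

For large $p$, both $E(u_0^\epsilon)^2$ and $Eu_0^\epsilon y_0^i$ equal $d_i+O(\epsilon)$. By (15), (16) and (18), $Eu^\epsilon_0(y^i_0-u_0^{\epsilon'})=O(\epsilon)$ for all sufficiently small $\epsilon'$. Thus $E(u_0^\epsilon-u_0^{\epsilon'})^2=O(\epsilon)$, and by (13) the $Y_\epsilon$ converge. Their limit $Y^i$ satisfies (14). The covariances are those of the $(Q-d_i)\eta_0^i$, which follow from (12). This proves (C).

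We can now construct approximate solutions. The iteration is of the orthogonal message passing type (Ma and Ping 2017), and its convergence is shown as in Bolthausen (2014). For $\alpha<\alpha_c$ put $(\mathcal V,d,r)=(V,\theta,1-\rho)$. For $\alpha>\alpha_c$ put $(\mathcal V,d,r)=(V',1-\theta,\rho)$ and reverse the signs of all $Y^i$. In both cases let $1+c=r(1-d)/(d(1-r))$. By the definition of $\alpha_c$ and (7) we have $\nu(c)<d$.

There is a $\lambda>0$ for which
$$(1-d)\,\lambda Ev=(1-\nu)(d-\nu).\tag{19}$$
At $\lambda=0$ the left side is the smaller one, so it suffices that $\lambda Ev$ is unbounded. If it were bounded, then (6) and $\mu^2\le Ev^2$ would bound $\mu$ and $b$. But then $Ev\ge\lambda-|b|$ would diverge. At the solution of (19) we have $\nu<d$.

With these parameters the function
$$\varphi(s,\zeta,z)=s(\lambda+ba+sz)_+-\mu\zeta-\nu z$$
is odd and satisfies $E\zeta\varphi=E\partial_z\varphi=0$. Start with $Z^1=g'$. Given $Z^1,\dots,Z^n$, apply (C) to $y^i=\varphi(s,\zeta,Z^i)$, $1\le i\le n$, and set
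$$Z^{n+1}=-\frac1{1-\nu}\Big(\frac{Y^n}d+\frac{(1+c)\mu}{r}\,Y^0\Big).$$
By uniqueness the earlier $Y^i$ are reproduced, so the enlarged family is again gaussian. If $Z^i$ and $Z^n$ have variance 1 and covariance $q$, then $Z^{i+1}$ and $Z^{n+1}$ have covariance
$$F(q)=\frac{1-d}{d(1-\nu)^2}\Big(E\varphi(s,\zeta,z)\varphi(s,\zeta,z')+(1+c)\mu^2\Big),\qquad Ezz'=q .$$
Equations (6) and (19) give $F(1)=1$. The Hermite expansion shows that $F$ is a power series with nonnegative coefficients, and $F'(1)=\nu(1-d)/(d(1-\nu))<1$. Hence $F$ is a contraction of $[0,1]$. Since $Z^1$ and $Z^2$ are uncorrelated, it follows from (13) that $\|Z^{n+1}-Z^n\|\to0$.

By (14), $y^n+(1+c)\mu\zeta-(1-\nu)Z^{n+1}$ lies in $\mathcal V$. If we replace $Z^{n+1}$ by $Z^n$, we obtain a field $h$ with
$$s_th_t=\max(\lambda,\,-bs_t\zeta_t-s_tZ^n_t)\ge\lambda\quad\text{for all }t.\tag{20}$$
Thus there are fields with the property (20) arbitrarily close to $\mathcal V$.

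The last task is to remove the errors, which could matter only for vectors concentrated on few sites. Call $y\ne0$ *aligned* if $s_ty_t\ge0$ for all $t$. Let $y_{(i)}$ be the $i$th largest of the $|y_t|$, let $n$ maximize $i^{2/3}y_{(i)}$, and put $\delta=n/p$. With the normalization $y_{(n)}=1$ we have
$$y_{(i)}\le(n/i)^{2/3},\qquad\sum_{i\le m}y_{(i)}\le3n^{2/3}m^{1/3},\qquad\sum_{i>m}y_{(i)}^2\le3n^{4/3}m^{-1/3}.\tag{21}$$
In particular $|y|_1\le3\delta^{1/6}\sqrt{np}$. We also use that, for $1\le m\le p$, at most $(3ep/m)^m$ integer vectors have $\ell^1$ norm at most $m$. Aligned vectors obey an uncertainty principle.

**(D)** *There are $\delta_0,c_0>0$ such that, with probability tending to 1, every aligned $y$ with $\delta\le\delta_0$ satisfies $\sum_{k\notin B}|\hat y_k|^2\ge c_0\,n\,y_{(n)}^2$ for all sets $B$ of at most $M=\delta^{2/3}p$ frequencies.*

The proof uses Maurey's sampling idea (compare Haviv and Regev 2016). Take $c_0=10^{-5}$ and suppose that a normalized $y$ violates the claim. By (21), its $Cn$ largest entries form a vector $u$ with $|y-u|^2\le c_0n$ and $|u|_1=O(n)$. Round the entries of $u$ independently and without bias to neighbouring multiples of $\Lambda=\delta^{-1/10}$, obtaining $u+\xi$. We have $E\xi_t^2\le\Lambda|u_t|$ and $E\xi_t^4\le\Lambda^3|u_t|$. Some realization therefore has $|u+\xi|_1=O(n)$ and $\sum|\hat\xi_k|^4=O(p\Lambda^3\delta^2)$.

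Let $y'$ result from $u+\xi$ by deleting all Fourier coefficients of modulus at most $\tau=\delta^{1/4}$. If $|\hat\xi_k|\le\tau/2$, then $|\hat y'_k-\hat u_k|\le3\min(|\hat u_k|,\tau)$. Otherwise this difference is at most $6|\hat\xi_k|^2/\tau$. Hence
$$|y'-u|^2\le n\,\big(9\delta^{1/6}+36c_0+O(\delta^{1/5})\big),$$
and $|y-y'|^2\le n/400$ for small $\delta$.

The set where $|y_t'|\ge1/2$ then has at least $0.99n$ points, and ${\rm sign}\,y_t'=s_t$ at all but $n/100$ of them. For fixed $y'$ this has probability at most $e^{-0.4n}$ by Hoeffding's inequality. But $y'$ is determined by $n$ and an integer vector of $\ell^1$ norm $O(n/\Lambda)$, which leaves at most $e^{n/10}$ choices. That vector cannot vanish, so $n\ge p^{1/11}/C$. Summation over $n$ proves (D).

**(E)** *For $\kappa,\epsilon>0$ there is a $C$ such that the following holds with probability at least $1-\epsilon-o(1)$. Suppose that $y$ is aligned with $|X^Ty|\le|y|_1$, or that $y=XJ$ with $|J|\le1$ and all $s_ty_t\ge\kappa$. Then*
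$$|y\cdot u|\le C\,|y|_1\Big(p^{-1}\sum_tu_t^4\Big)^{1/4}\quad\text{for all }u.\tag{22}$$

By (21), Hölder's inequality and $ny_{(n)}\le|y|_1$, it suffices to bound $\delta$ from below. For a suitable $L$ we have $\sum|\hat\zeta_k|^{40}\le Lp$ with probability at least $1-\epsilon$. Then $|\hat\zeta_k|\le(L/\delta)^{1/40}$ outside a set $B_0$ of $n$ frequencies. In the second case $\hat y_k=\sqrt p\,\hat\zeta_k\hat J_k$ and $|y|_1\ge\kappa p$. For $\delta\le\delta_0$, statement (D) gives $(L/\delta)^{1/20}\ge c_0\kappa^2\delta^{-1/3}/9$, as required.

In the first case normalize $y$, suppose that $\delta$ is small, and round $y$ towards zero to multiples of $\delta^{1/5}$. By (21) the result $y'$ has $|y-y'|^2=O(n\delta^{1/10})$, and its $\ell^1$ norm in units of the grid is at most $3n\delta^{-3/10}$. Since $M=n\delta^{-1/3}$, there are $e^{o(M)}$ choices of $(y',B_0)$ as $\delta\to0$. Moreover $y'$ satisfies the bound in (D) with $c_0/2$.

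Let $R$ project onto the vectors in the range of $P$ which vanish on $B_0$. Define a linear map by $S\zeta=R\,(\hat y_k'\overline{\hat\zeta_k})_k$. Then
$$|S\zeta|\le p^{-1/2}|X^Ty|+(L/\delta)^{1/40}|y-y'|=O(\delta^{1/40}\sqrt n).\tag{23}$$
Fix $(y',B_0)$ and put $m=\lfloor\theta M/4\rfloor$. The squared singular values of $S$ beyond the $m$ largest sum to $\sum_kR'_{kk}|\hat y_k'|^2$, where $R'\le P$ is a projection with ${\rm tr}(P-R')\le n+m\le\theta M/2$. Hence $R_{kk}'\ge\theta/2$ for all but $M$ frequencies, and the sum is at least $\Theta=\theta c_0n/4$.

Cutting off the squared singular values at $\Theta/m$ gives a map $S'$ with $|S'\zeta|\le|S\zeta|$ and ${\rm tr}\,S'^*S'\ge\Theta$. The Hanson–Wright inequality (Rudelson and Vershynin 2013) gives
$$\Pr\big(|S'\zeta|^2\le\tfrac12{\rm tr}\,S'^*S'\big)\le2\exp\big(-c_1{\rm tr}\,S'^*S'/\|S'\|_{\rm op}^2\big)\le2e^{-c_1m}.$$
Since $M\ge p^{1/3}$, we can sum over $y'$, $B_0$ and $n$. This excludes (23) for small $\delta$ and proves (E).

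Now let $\alpha<\alpha_c$. By (20) and Markov's inequality we can choose $h$ and $J$ so that, with probability close to 1, the right side of (22) for $u=h-XJ$ is at most $\lambda|y|_1/2$. Every aligned $y$ with $|X^Ty|\le|y|_1$ then satisfies $|J|\,|X^Ty|\ge y\cdot XJ\ge\lambda|y|_1/2$. By the minimax theorem
$$\kappa_{\max}=\min_{y\ \rm aligned}\frac{|X^Ty|}{|y|_1}\ge\min\Big(1,\frac\lambda{2|J|}\Big).$$
As $E|J|^2$ is bounded, the first line of (5) follows.

For $\alpha>\alpha_c$ there are fields $h$ as in (20) and $u$ for which both $\|h-u\|$ and $\limsup p^{-2}E|X^Tu|^2$ are arbitrarily small. If $y=XJ$ had stability $\kappa$ with $|J|\le1$, then (22) would give $|X^Tu|\ge y\cdot u\ge\lambda\kappa p/2$, except on an event of small probability. This inequality itself has small probability, and the proof of (5) is complete.

We have no closed expression for $\rho$. For a comparison with the published simulations we use an approximation, which is not part of the proof. Replace the equally spaced weights $w_k$ by a gamma process on the circle with the same mean density. This is a high temperature limit of the ensembles of Killip and Nenciu (2004); see Nakano et al (2026) for the analogue on the line. In that limit the partial autocorrelations are independent with mean square $1/(p+1)$, which gives $\rho\approx e^{-1/\alpha}$. Solving (3) and (4) by hand then gives $\alpha_c\approx1.69$ for bits and $\alpha_c\approx1.81$ for a periodic gaussian sequence. For bits Schröder et al (1996) report $1.69\pm0.01$ at $N=100$ and $1.70\pm0.02$ at $N=400$.

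To summarize, the capacity for a random periodic sequence is given by (3) and (4), and it lies strictly between $3/2$ and $2$. The reduction occurs because a random sequence is fitted less well by its own past than by independent inputs. This acts exactly like a negative correlation between patterns, the mechanism which López et al proposed.

Two questions remain open. One is whether solutions with vanishing stability can exist above $\alpha_c$. The other is the capacity for a sequence without periodic boundary conditions, where we expect the parameters in (4) to depend on the position in the sequence.

## References

Amelunxen D, Lotz M, McCoy M B and Tropp J A 2014 *Inf. Inference* **3** 224

Bolthausen E 2014 *Commun. Math. Phys.* **325** 333

Candès E J and Sur P 2020 *Ann. Stat.* **48** 27

Chung S, Lee D D and Sompolinsky H 2018 *Phys. Rev. X* **8** 031003

Cover T M 1965 *IEEE Trans. Electron. Comput.* **EC-14** 326

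Dudeja R, Lu Y M and Sen S 2023 *Ann. Probab.* **51** 1616

Gardner E 1988 *J. Phys. A: Math. Gen.* **21** 257

Gorini N, Jones C, Kunisky D and Pesenti L 2026 arXiv:2604.11729

Haviv I and Regev O 2016 *Proc. 27th ACM-SIAM Symp. on Discrete Algorithms* p 288

Janson S 1997 *Gaussian Hilbert Spaces* (Cambridge: Cambridge University Press)

Killip R and Nenciu I 2004 *Int. Math. Res. Not.* **2004** 2665

López B, Schröder M and Opper M 1995 *J. Phys. A: Math. Gen.* **28** L447

Ma J and Ping L 2017 *IEEE Access* **5** 2020

Mallory M E, Huang K H and Austern M 2025 arXiv:2502.15752

Marinari E, Parisi G and Ritort F 1994 *J. Phys. A: Math. Gen.* **27** 7647

Nakano F, Trinh H D and Trinh K D 2026 arXiv:2601.13674

Nelson E 1959 *Ann. Math.* **70** 572

Rotondo P, Cosentino Lagomarsino M and Gherardi M 2020 *Phys. Rev. Res.* **2** 023169

Rudelson M and Vershynin R 2013 *Electron. Commun. Probab.* **18** no 82

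Schröder M, Kinzel W and Kanter I 1996 arXiv:cond-mat/9607040

Sen A and Virág B 2013 *Ann. Probab.* **41** 4050

Shinzato T and Kabashima Y 2008 *J. Phys. A: Math. Theor.* **41** 324013

Tropp J A 2012 *Found. Comput. Math.* **12** 389

Wakhloo A J, Sussman T J and Chung S 2023 *Phys. Rev. Lett.* **131** 027301

Wang T, Zhong X and Fan Z 2024 *Ann. Appl. Probab.* **34** 3943
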